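\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\diso}{d_{\mathrm{iso}}}
\newcommand{\drate}{d_{\mathrm{rate}}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Between Simple Curves, Without Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far must the points of a simple polygonal curve travel to turn it into another one, if the curve may never cross itself? The answer is called the isotopic Fr\'echet distance. We prove that it is NP-hard to approximate within any constant factor, and even within a factor $(\log n)^c$ for every $c<1/3$, where $n$ is the number of vertices. The same holds for the smallest rate of change, in the Hausdorff distance, of a morph through simple polygonal curves. Up to constant factors, the whole difficulty lies in deciding which point goes where. When this correspondence is given, we show that the winding of pairs of points is the only obstruction to a short morph, and we approximate the optimal movement within a factor $30$ in $O(n^2)$ time.
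\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be simple polygonal curves in $\R^2$ with $n$ vertices in total, either both arcs or both closed. A \emph{matching} is a homeomorphism $\phi\colon P\to Q$, which for closed curves must preserve the counterclockwise direction. A \emph{morph} is a continuous family of injective maps $f_t\colon P\to\R^2$, $t\in[0,1]$, where $f_0$ is the inclusion and $f_1$ is a matching. Write $P_t=f_t(P)$. The morph is \emph{polygonal} if $[0,1]$ splits into finitely many intervals, in the interior of each of which $P_t$ is a polygonal curve with a fixed number of distinct, continuously moving vertices. We measure a morph in four ways.
\begin{itemize}
\item Its \emph{radius} is $\max_{p,t}|f_t(p)-p|$.
\item Its \emph{length} is the supremum of the lengths of the trajectories $t\mapsto f_t(p)$.
\item Its \emph{speed} is the least $r$ such that $|f_s(p)-f_t(p)|\le r|s-t|$ for all $p,s,t$.
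\item Its \emph{Hausdorff rate} is the least $r$ such that $d_H(P_s,P_t)\le r|s-t|$ for all $s,t$, where $d_H$ is the Hausdorff distance.
\end{itemize}
The speed bounds the other three. If morphs are concatenated with a suitable division of time, their speeds add up. We define
\[
\diso(P,Q):=\inf_{\text{morphs}}\text{length},\qquad
\drate(P,Q):=\inf_{\text{polygonal morphs}}\text{Hausdorff rate}.
\]

Van Kreveld, Miltzow, Ophelders, Sonke and Vermeulen~\cite{between} showed that, if arbitrary intermediate sets are allowed, any two compact sets have a morph whose Hausdorff rate equals their Hausdorff distance. Their construction intersects two dilations and needs no correspondence between the shapes. Its intermediate shapes can be two-dimensional and disconnected, and they ask whether two curves have a natural middle that is again a curve. The morphs of de Kogel, van Kreveld and Vermeulen~\cite{voronoi} look more like the input, but do not preserve its topology either.

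In this paper we study the cost of keeping every intermediate shape a simple curve. Our main result, Theorem~\ref{thm:hard} in Section~\ref{sec:hard}, is that both $\diso$ and $\drate$ are NP-hard to approximate within a factor $(\log n)^c$, for every $c<1/3$. So unless $\mathrm P=\mathrm{NP}$, no efficient construction of such morphs comes within a constant factor of the optimum.

The hardness comes from the choice of the matching. In Section~\ref{sec:twist} we assign to each matching a number, its \emph{twist}, which is a lower bound on the length of any morph that ends in it. In Section~\ref{sec:given} we show that the twist can be computed in $O(n^2)$ time, and that some morph has speed at most $30$ times the twist (Theorem~\ref{thm:given}). It follows that $\diso$ and $\drate$ agree up to a constant factor.

The quantity $\diso$ is the \emph{isotopic Fr\'echet distance} of Chambers, Letscher, Ju and Liu~\cite{isotopic}.\footnote{Their morphs are required to extend to the whole plane. This affects only constants in our results: the lower bounds hold for all morphs, and the morph of Theorem~\ref{thm:given} does extend.} Sherette and Wenk~\cite{sherette} point out that no algorithm for it is known, and Buchin, Chambers, Ophelders and Speckmann~\cite{monotone} study morphs to monotone curves. We are not aware of an earlier hardness result, or of an approximation algorithm for general curves with a given matching. Several closely related problems are easy. The ordinary Fr\'echet distance, where crossings are allowed, is computable in polynomial time~\cite{altgodau}. So are the Fr\'echet distance between the interiors of two simple polygons~\cite{bbw}, and a shortest morph between two disjoint polylines in the sense of Efrat et al.~\cite{efrat}. Crossing-free morphs with a given correspondence can be constructed efficiently~\cite{alamdari,gotsman}, but these constructions do not aim to minimize movement. For surfaces, the Fr\'echet distance is NP-hard to compute~\cite{godau} and to approximate within small constants~\cite{moving}.

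Our proofs combine three kinds of arguments. The lower bounds follow the direction between two points of the curve; a related lifting of angles is used by Oversteegen and Tymchatyn~\cite{ot} to extend isotopies of plane continua. The upper bound is a quantitative use of classical tools: bigon removal~\cite{epstein}, fragmentation of homeomorphisms~\cite{edwardskirby}, and Alexander's trick~\cite{alexander}. We also use the piecewise linear (PL) Schoenflies theorem~\cite{moise} throughout. The reduction starts from Label Cover~\cite{ds}, which we turn into integer equations as Arora, Babai, Stern and Sweedyk~\cite{abss} do. Its main new ingredient is a curve that is close both to its own translates and to two consecutive copies of itself. This lets one curve slide in two independent directions, and so add integers.

\section{The twist of a matching}\label{sec:twist}

For a matching $\phi$ and distinct $p,q\in P$, the angle from $q-p$ to $\phi(q)-\phi(p)$ is defined modulo $2\pi$. An \emph{angle function} is a continuous real-valued choice $\alpha(p,q)=\alpha(q,p)$ of this angle. Every matching is the end of some morph, and the total rotation of $f_t(q)-f_t(p)$ is then an angle function. The space of unordered pairs is connected, so any two angle functions differ by a constant multiple of $2\pi$. The \emph{twist} $\omega(\phi)$ is the infimum of all $r$ for which
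\begin{enumerate}
\item[(T1)] $|\phi(p)-p|\le r$ for all $p\in P$, and
\item[(T2)] some angle function has $|\alpha(p,q)|<\pi$ whenever $|q-p|+|\phi(q)-\phi(p)|>2r$.
\end{enumerate}

\begin{lemma}\label{lem:lower}
A morph of length $r$ ends in a matching of twist at most $r$. A morph of radius $r$ ends in a matching of twist at most $3r$.
\end{lemma}
\begin{proof}
Condition (T1) is clear. Let $\alpha(p,q)$ be the total rotation of $w_t=f_t(q)-f_t(p)$. If $|\alpha(p,q)|\ge\pi$, then some $w_t$ points in the direction opposite to $w_0$. The path from $w_0$ to $w_1$ then has length at least $|w_0|+|w_t|+|w_1-w_t|\ge|w_0|+|w_1|$. In the first case this length is at most $2r$. In the second case $|w_0|\le|w_t-w_0|\le2r$ and $|w_1|\le|w_0|+2r$, so $|w_0|+|w_1|\le6r$.
\end{proof}

The Hausdorff rate says nothing about individual trajectories, but a polygonal morph can be reparameterized so that its points stay close to their starting positions.

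\begin{lemma}\label{lem:rate}
If there is a polygonal morph of Hausdorff rate $r$, then for every $\eps>0$ there is a morph of radius at most $2r+\eps$.
\end{lemma}
\begin{proof}
Let $J$ be a compact time interval on which the vertices are distinct and move continuously. On $J$, the angles and the distances between vertices and non-incident edges are bounded away from zero. Take $s,t\in J$ so close that corresponding vertices of $P_s$ and $P_t$ are much closer than these distances, and corresponding edges differ in direction by at most $1^\circ$. Put $\delta=d_H(P_s,P_t)$. We match $P_s$ to $P_t$, moving each point by at most $2\delta$. Let $v$ be a vertex of $P_s$ and $v'$ the corresponding vertex of $P_t$.

Suppose that $v$ is an endpoint or has an angle below $90^\circ$. Then all edges leave $v$ and $v'$ within $46^\circ$ of one direction $e$. By symmetry assume $\langle v'-v,e\rangle\le0$. Then $\delta\ge\dist(v',P_s)\ge|v'-v|\sin44^\circ$, and we match $v$ to $v'$.

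Otherwise, near $v$ both curves are graphs of slope at most $\tan46^\circ$ over the line perpendicular to the bisector at $v$. We match them there by projecting parallel to the bisector, which moves points by at most $\delta/\cos46^\circ$. The parts not yet matched are straight segments, and we match them linearly.

To realize this matching, move the vertices from time $s$ to time $t$, mapping edges linearly, and then slide along $P_t$. The radius of this morph tends to zero uniformly with $|s-t|$. Now cover the finitely many exceptional times by intervals so short that the original morph has total radius at most $\eps/2$ on them. Divide the remaining time into steps as above, each of radius at most $\eps/2$. The completed steps move a point by at most $2r$ in total, so the concatenation has radius at most $2r+\eps$.
\end{proof}

In the reduction we use the twist only through the next lemma.

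\begin{lemma}\label{lem:side}
Let $\omega(\phi)<K$, and let $(p_t,q_t)$, $t\in[0,1]$, be a path of pairs of distinct points of $P$. Suppose that the vectors $w_t=q_t-p_t$ and $w'_t=\phi(q_t)-\phi(p_t)$ all avoid a ray $R$ from the origin. Let $\Pi$ be an open half-plane with the origin on its boundary that contains the rest of $R$. If $\dist(w_0,R)>2K$, and the closed disk of radius $2K$ around $w_1$ lies in $\Pi$, then $w_1$ and $w_1'$ lie in the same component of $\Pi\setminus R$.
\end{lemma}
\begin{proof}
Measure arguments from $R$, in $(0,2\pi)$, and take $\alpha$ from (T2) with $r=K$. Then $\arg w_t'-\arg w_t-\alpha(p_t,q_t)$ is a constant multiple of $2\pi$. The disk of radius $2K$ around $w_0$ contains $w_0'$ and misses $R$, so $|\arg w_0'-\arg w_0|<\pi$. As $|\alpha(p_0,q_0)|<\pi$, the constant is zero. Hence $|\arg w_1'-\arg w_1|=|\alpha(p_1,q_1)|<\pi$. Both $w_1$ and $w'_1$ lie in $\Pi$, and vectors in different components of $\Pi\setminus R$ have arguments that differ by more than $\pi$.
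\end{proof}

\section{Morphing with a given matching}\label{sec:given}

In this section $\phi$ is linear on each edge of $P$. We extend $\phi$ to the plane, split the extension into four homeomorphisms that act within small rectangles, and realize each of these with bounded speed.

\subsection{Extending the matching}

Translate the input so that it is in general position with respect to the integer grid. We call a grid line \emph{even} or \emph{odd} according to its coordinate.

\begin{lemma}\label{lem:grid}
If $\omega(\phi)<1/2$, then $\phi$ extends to a compactly supported PL homeomorphism $h$ of the plane such that $h(\ell)\cap\ell'=\emptyset$ for every even line $\ell$ and every parallel odd line~$\ell'$.
\end{lemma}
\begin{proof}
Fix $r<1/2$ and $\alpha$ satisfying (T1) and (T2). Let $h$ be any compactly supported PL extension of $\phi$. It is isotopic to the identity with compact support, so it has an angle function on all pairs of distinct points of the plane that vanishes when both points are far away. Composing $h$ with a full twist in a large annulus around $Q$ changes this function by $\pm2\pi$ on $P$. So we may assume that it extends $\alpha$, and we denote it by $\alpha$ too.

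After a perturbation away from $Q$, the images of the even lines are in general position with respect to the odd lines. Among all such $h$ supported in a fixed large box, choose one for which these two families have the fewest crossings in the box.

A \emph{bigon} is a disk bounded by a piece of the image $h(\ell)$ of an even line and a piece of an odd line $\ell'$, parallel to $\ell$ or not. We claim that no bigon is disjoint from $Q$. Otherwise take an innermost one. Two curves of the same family cross at most once, so by minimality every curve passing through the bigon runs from one of its sides to the other. The curves $h(\ell_1)$ that do so have $\ell_1\perp\ell$, and are therefore pairwise disjoint. Hence a PL homeomorphism supported in a disk that misses $Q$ pushes $h(\ell)$ across the bigon and preserves the other curves $h(\ell_1)$. This does not change $\alpha$ on $P$ and removes two crossings, a contradiction.

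Now suppose that $h(\ell)$ meets a parallel odd line $\ell'$. By symmetry, $\ell$ is vertical and $\ell'$ lies to its right. Choose a segment $pq\subset\ell$ whose interior misses $P$, whose endpoints are on $P$ or very far away, and whose image $\gamma$ meets $\ell'$. Let $z'=\phi(z)$ be a point of $Q$ on or to the right of $\ell'$. Both $p-z$ and $h(p)-z'$ have $x$-coordinate at most $r-1<-r$. So $|\alpha(z,p)|<\pi$, by (T2) if $p\in P$, and trivially if $p$ is far away. The same holds for $q$. Seen from $z$, the segment $pq$ has arguments in $(\pi/2,3\pi/2)$. Adding $\alpha$, we find that a continuous argument of $\gamma$, seen from $z'$, starts and ends in $(\pi/2,3\pi/2)$. Thus
\begin{equation}\label{eq:ray}
\gamma\text{ crosses the upward ray from $z'$ equally often in both directions.}
\end{equation}
Both ends of $\gamma$ are to the left of $\ell'$. So $\gamma$ crosses each component of $\ell'\setminus Q$ equally often in both directions.

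Suppose that $Q$ meets $\ell'$. Cut the face of $Q$ that contains $\gamma$ along $\ell'$, and form the graph with a node for each piece and an edge for each cut. Its fundamental group is a quotient of that of the face, so it is cyclic. The walk traced by $\gamma$ uses each edge equally often in both directions. It is therefore closed and contractible, and so it backtracks: two consecutive crossings of $\gamma$ with $\ell'$ lie on the same cut. They define a bigon whose interior misses $\ell'$ and whose boundary misses $Q$. As $Q$ is connected, this bigon is disjoint from $Q$.

Suppose that $Q$ misses $\ell'$. Then $\gamma$ forms a bigon on the side of $\ell'$ that does not contain $Q$, unless $Q$ lies to the right and $\gamma$ crosses $\ell'$ exactly twice. In that case the single bigon is disjoint from $Q$ by~\eqref{eq:ray}. Every case contradicts the claim.
\end{proof}

\subsection{Moving within rectangles}

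Call a PL homeomorphism \emph{$d$-local} if it is supported in finitely many rectangles of diameter at most $d$ with disjoint interiors, and is the identity on their boundaries.

\begin{lemma}\label{lem:fragment}
The map $h$ of Lemma~\ref{lem:grid} is a composition of two $2\sqrt2$-local and two $2\sqrt5$-local homeomorphisms.
\end{lemma}
\begin{proof}
We reduce $h$ to the identity by composing it on the left with four local maps, and we write $h$ for the current map throughout. Let $V_i$ and $E_j$ be the images of the lines $x=2i$ and $y=2j$. They lie in the strips $|x-2i|<1$ and $|y-2j|<1$, and they cross only at $h(2i,2j)$.

First, follow $E_j$ from this crossing in both directions until it reaches the boundary of the square $(2i,2j)+[-1,1]^2$. This gives an arc from the left side to the right side. These sides miss $V_i$, so we can reroute the ends of the arc to their midpoints without creating a crossing with $V_i$. Apply a homeomorphism of the square that straightens the rerouted arc and takes the crossing to $(2i,2j)$. Now $V_i$ meets the line $y=2j$ only at $h(2i,2j)=(2i,2j)$, and all curves are still in their strips.

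Second, $V_i$ passes through the square $[2i-1,2i+1]\times[2j,2j+2]$ as one arc between two midpoints. Straighten these arcs so that $h$ becomes the identity on the even vertical lines. Afterwards $E_j$ lies in the strip $|y-2j|<2$.

Third, the image of the segment from $(2i,4j)$ to $(2i+2,4j)$ is an arc with the same endpoints across $[2i,2i+2]\times[4j-2,4j+2]$. Straighten these arcs so that $h$ becomes the identity on the lines $y=4j$.

What remains is the identity on the boundary of each rectangle $[2i,2i+2]\times[4j,4j+4]$, and we compose with its inverse.
\end{proof}

\begin{lemma}\label{lem:local}
For every $\eps>0$, a $d$-local homeomorphism is reached from the identity by a semialgebraic isotopy through PL homeomorphisms with speed at most $d+\eps$.
\end{lemma}
\begin{proof}
Let $g$ act on a rectangle $N$ centered at the origin. Alexander's isotopy is $g_\lambda(x)=\lambda g(x/\lambda)$ on $\lambda N$, and the identity elsewhere. It has some finite speed $\Lambda$, which may be large, so we perform most of it at a tiny scale.

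Fix $\mu,\eta\in(0,1)$. Let $c_t$ fix $\partial N$ and scale $\mu N$ by the factor $1-t+t\eta$. Extend it affinely over the four remaining trapezoids, each cut into two triangles. The isotopy $c_t$ has speed at most $d/2$. Now concatenate $c_t$ for $t$ from $0$ to $1$, then $c_1\circ g_\lambda$ for $\lambda$ from $0$ to $\mu$, then $c_t\circ g_\mu$ for $t$ from $1$ to $0$, and finally $g_\lambda$ for $\lambda$ from $\mu$ to $1$. The total speed is at most $d+(\eta+1-\mu)\Lambda$. Choose $\eta$ near $0$ and $\mu$ near $1$.
\end{proof}

\subsection{Computing the twist}

We work on a real RAM that solves algebraic problems of constant size in constant time.

\begin{lemma}\label{lem:compute}
The twist $\omega(\phi)$ can be computed in $O(n^2)$ time.
\end{lemma}
\begin{proof}
Condition (T1) needs to be checked only at vertices. Fix an angle function $\alpha$. When $p$ and $q$ range over two given edges, both $q-p$ and $\phi(q)-\phi(p)$ are affine in two parameters and stay in a cone of angle less than $\pi$. So $\alpha$ varies by less than $2\pi$ on each pair of edges. Passing from each pair to a neighboring one, we determine $\alpha$ on all pairs in $O(n^2)$ time, and we see that $|\alpha|=O(n)$.

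For each of the $O(n)$ relevant integers $k$ we need the supremum of $|q-p|+|\phi(q)-\phi(p)|$ subject to $|\alpha+2\pi k|\ge\pi$. On one pair of edges this is a problem of constant size, and the constraint holds everywhere unless $k$ is one of $O(1)$ consecutive integers. Each pair thus contributes one value to a prefix and a suffix of the range of $k$, and $O(1)$ further values. Prefix and suffix maxima combine these in $O(n^2)$ time.
\end{proof}

Together, these lemmas give the following.

\begin{theorem}\label{thm:given}
Let $\phi$ be a matching that is linear on each edge of $P$. Its twist can be computed in $O(n^2)$ time. Every morph that ends in $\phi$ has length at least $\omega(\phi)$, and some polygonal morph that ends in $\phi$ has speed at most $30\,\omega(\phi)$. The latter extends to the plane.
\end{theorem}
\begin{proof}
The first two claims are Lemmas~\ref{lem:compute} and~\ref{lem:lower}. If $\omega(\phi)=0$, then $\phi$ is the identity. Otherwise scale so that $\omega(\phi)=0.49$. Lemmas~\ref{lem:grid}--\ref{lem:local} give speed at most $4\sqrt2+4\sqrt5+4\eps<14.7=30\cdot0.49$. A semialgebraic family of polygonal curves is a polygonal morph.
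\end{proof}

An arbitrarily short slide along $Q$ makes the final matching of any morph piecewise linear. So Theorem~\ref{thm:given} and Lemmas~\ref{lem:lower} and~\ref{lem:rate} also relate our two distances.

\begin{corollary}
For all $P$ and $Q$, we have $\drate(P,Q)/30\le\diso(P,Q)\le180\,\drate(P,Q)$.
\end{corollary}

\section{Morphing without a given matching}\label{sec:hard}

We now encode a circuit of integer gates by two curves. A gate is a bundle of parallel strands, folded together into a zigzag. It has four groups of strands, one for each input and output. A morph can cheaply shift the whole bundle along the zigzag, and it can cheaply shift each group sideways. Small backtracks on the strands force the four sideways shifts to be prescribed functions of the shift along the zigzag. Interlocking teeth pass the sideways shifts on to the next gates.

\subsection{Circuits}

A \emph{circuit} has a gate at each point $(i,j)$ of an integer rectangle for which $i+j$ is even. A gate has input \emph{wires} $1,2$ and output wires $3,4$. It carries affine forms $\lambda_1,\dots,\lambda_4\colon\Z^2\to\Z$, where $\lambda_1(a,b)=a$ and $\lambda_2(a,b)=b$, and all coefficients and constant terms are in $\{-1,0,1\}$. Wire $3$ of gate $(i,j)$ is \emph{linked} to wire $2$ of gate $(i-1,j+1)$, and wire $4$ is linked to wire $1$ of gate $(i+1,j+1)$, whenever these gates exist. A \emph{run} assigns an integer to every wire so that linked wires agree and the values at each gate are $\lambda_1(z),\dots,\lambda_4(z)$ for some $z\in\Z^2$.

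An instance of Label Cover consists of a bipartite graph, a label set $\Sigma$, and a partial map $\pi_{xy}\colon\Sigma\to\Sigma$ for each edge $xy$. A labeling of the vertices satisfies $xy$ if $\pi_{xy}$ takes the label of $x$ to that of $y$. Dinur and Steurer~\cite{ds} prove the following for every constant $\beta>0$. Given an instance of size $m$ with $|\Sigma|\le m$, it is NP-hard to decide whether some labeling satisfies all edges, or every labeling satisfies at most a fraction $(\log m)^{-\beta}$ of them. (The edges may be weighted.)

\begin{lemma}\label{lem:circuit}
Fix $\gamma>0$. Given a circuit with $N$ gates, let $K=\lceil(\log N)^\gamma\rceil$. It is NP-hard to decide whether some run has all values in $\{-1,0,1\}$, or no run has all values in $[-K,K]$.
\end{lemma}
\begin{proof}
View gate $(i,j)$ as acting on registers $i$ and $i+1$ at time $j$. Gates can keep, swap, reset, copy, add and subtract adjacent registers. So a circuit of polynomial size can simulate any sequence of such operations on arbitrary registers.

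Take a Label Cover instance with $\beta=4\gamma+1$. Use one register $\xi_{x,\sigma}$ for each vertex and label, and two scratch registers. Evaluate each of the expressions
\[
-1+\sum_\sigma\xi_{x,\sigma}
\qquad\text{and}\qquad
-\xi_{y,\sigma'}+\sum_{\pi_{xy}(\sigma)=\sigma'}\xi_{x,\sigma}
\]
term by term, and double the result $m$ times. Following~\cite{abss}, take $|\Sigma|$ columns of a Hadamard matrix $(h_{\rho\sigma})$ of order at most $2|\Sigma|$, and also evaluate $\sum_\sigma h_{\rho\sigma}\xi_{x,\sigma}$ for all $x$ and $\rho$. The circuit has $N=m^{O(1)}$ gates.

For a labeling that satisfies all edges, let $\xi$ be its indicator vector and set the other free inputs to zero. Then all values are in $\{-1,0,1\}$.

Conversely, suppose that all values of a run are in $[-K,K]$. Since $2^m>K$, the doubled expressions vanish. Orthogonality of the columns gives $\sum_\sigma\xi_{x,\sigma}^2\le K^2$. So each vertex $x$ has at least one and at most $K^2$ labels with $\xi_{x,\sigma}\ne0$. For an edge $xy$, each such label of $y$ is the image of such a label of $x$. Choosing among these labels at random satisfies each edge with probability at least $K^{-4}$, which exceeds $(\log m)^{-\beta}$ for large $m$.
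\end{proof}

\subsection{A sequence that absorbs its own copies}

To shift a group of strands sideways, we must create a strand on one side and destroy one on the other. The part of the curve that does this must also tolerate the shift along the zigzag. We construct it first.

We identify a finite sequence of reals with the PL function that interpolates it. For two such functions, the Fr\'echet distance $d_F(X,Y)$ is the infimum of $\max_u|X(u)-Y(\beta(u))|$ over increasing PL homeomorphisms $\beta$ between their domains. We write $XY$ for concatenation, $X+s$ for adding $s$ to all values, and $[X]$ for clamping all values to $[-M,M]$. Clamping the entries and clamping the function give results at distance zero. Translation and clamping do not increase $d_F$, and $d_F(XY,X'Y')\le\max\{d_F(X,X'),d_F(Y,Y')\}$.

\begin{lemma}\label{lem:filler}
For every integer $M\ge2$ we can construct, in $2^{O(M\log^2M)}$ time, a rational sequence $\hat X$ such that $X=[\hat X]$ has the following properties.
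\begin{enumerate}
\item For every integer $s$ with $|s|\le M$, the sequence $[\hat X+s]$ starts at $-M$, ends at $M$, and satisfies $d_F([\hat X+s],X)=0$.
\item $d_F(XX,X)\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a sequence $Z$ with values in $[-M,M]$, put
\[
\hat X=(Z-3M)(Z-3M+1)\cdots(Z+3M).
\]
A block $[Z+k]$ with $|k|\ge2M$ is constant and equal to $\pm M$. Adding $s$ only changes the numbers of such blocks at the two ends. So Property~1 holds for every $Z$.

Write $X=UZV$, where $U=[Z-3M]\cdots[Z-1]$ and $V=[Z+1]\cdots[Z+3M]$. Then $XX=U\,W(Z)\,V$ with $W(Z):=ZVUZ$. It thus suffices to find $Z$ with $d_F(W(Z),Z)\le2$.

The map $W$ does not increase $d_F$, and it keeps the values in $[-M,M]$. Let $Z_0=(0)$ and $Z_{j+1}=(1-1/M)\,W(Z_j)$, where the factor multiplies all values. Then $d_F(Z_{j+1},Z_j)\le M(1-1/M)^j$, which is at most $1$ for $j=\lceil M\ln M\rceil$. Since $d_F(W(Z_j),Z_{j+1})\le1$, we can take $Z=Z_j$. It has $(6M+2)^j$ entries, each with $O(j\log M)$ bits.
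\end{proof}

\subsection{The curves}

Fix a circuit and an integer $K\ge2$, and put
\[
H=10K,\qquad T=4H,\qquad S=6H(2H+2),\qquad M=5HS.
\]
Let $\|\cdot\|$ be the maximum norm on $\Z^2$, and define $\kappa(a,b)=6H\bigl((2H+1)a+b\bigr)$. This linear map is injective on $\|z\|\le H$, takes values in $6H\Z$, and satisfies $|\kappa(z)|\le S\|z\|$.

\paragraph{The zigzag}
For $v\in[-M,M]$ let
\[
\psi(v)=\min\Bigl\{\dist(v,6H\Z),\ \max\Bigl\{0,\frac{M-|v|}{S}-3\Bigr\}\Bigr\},
\qquad \Psi(v)=\bigl(\psi(v),\,v/S\bigr).
\]
The function $\psi$ is $1$-Lipschitz. It equals $\dist(v,6H\Z)$ for $|v|\le HS$, and it vanishes on the two \emph{end zones} $|v|\ge M-3S$.

A \emph{profile} is a PL function $L\colon[0,4]\to[-M,M]$ with $L(0)=L(4)=-M$. We draw it as the arc
\[
u\mapsto(u,0)+\Psi(L(u)).
\]
This arc is simple, because the height of a point determines $v=L(u)$ and its $x$-coordinate then determines $u$. It lies in the \emph{band} $|y|\le5H$, has $0\le x\le3H+4$, and meets the boundary of the band only at points with $x=u$.

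\paragraph{Gates}
Consider wire $k$ of a gate. In the construction of $Q$ let $\lambda=\lambda_k$, and in that of $P$ let $\lambda=\lambda_k-\lambda_k(0)$. This is the only difference between the two curves.

For $-T\le l\le T$, \emph{strand $l$} of the wire is the following sequence. It starts at $M$ and ends at $-M$. In between, for each $z$ with $\|z\|<H$ and $\lambda(z)=l$, in decreasing order of $\kappa(z)$, it has the two entries
\[
\kappa(z)+H,\qquad \kappa(z)+H+(H-\|z\|).
\]
We call this pair the \emph{marker} of $z$, and $H-\|z\|$ its \emph{size}. A strand descends everywhere except in its markers. All markers lie in $|v|\le HS$, and strands $\pm T$ have none.

The wire occupies the interval $[k-1,k]$ of the profile of the gate. Divide this interval into $8T+6$ equal \emph{cells}, and fill them from left to right with
\begin{itemize}
\item a copy of the function $X$ of Lemma~\ref{lem:filler}, called a \emph{filler};
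\item for $l=-T,\dots,T$: the constant $M$, strand $l$, the constant $-M$, and a filler;
\item a straight descent from $M$ to $-M$.
\end{itemize}
Draw the profile of gate $(i,j)$ with its origin at $\bigl(iT,\ j(10H+T+1)\bigr)$. The bands of consecutive rows of gates are then at distance $T+1$. When we discuss one gate, we use coordinates relative to its origin.

\paragraph{Teeth}
The \emph{port} of wire $k$ is the segment $[k-1,k]\times\{5H\}$ for an output, and $[k-1,k]\times\{-5H\}$ for an input. The ports of two linked wires span a parallelogram, their \emph{tube}. An unlinked wire gets the tube it would have if the missing gate were present. The tubes have disjoint interiors. Let $e$ be the direction of a tube, scaled to have vertical component $1$; then $|e|<2$.

In an output wire, the constant $M$ before strand $l$ is drawn as a horizontal segment on the port. Replace it by two segments that meet at its midpoint plus $(T-|l|)e$. In an input wire, do the same to the constant $-M$ after strand $l$, using its midpoint minus $(T-|l|)e$. In both cases we call the result \emph{tooth $l$}. Teeth do not reach the opposite band, and the teeth in a tube lie in disjoint strips parallel to $e$. Input tooth $l'$ lies to the right of output tooth $l$ exactly when $l'\ge l$.

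Finally, join consecutive gates of each row by horizontal segments along the bottom of their band. Extend all rows horizontally to at least $3T$ beyond all gates, and join them alternately on the left and on the right. This gives simple arcs $P$ and $Q$. To get closed curves, add the same path around the outside to both.

\subsection{From a run to a morph}

\begin{lemma}\label{lem:complete}
If some run has all values in $\{-1,0,1\}$, then there is a polygonal morph from $P$ to $Q$ with speed at most $10$.
\end{lemma}
\begin{proof}
We move all gates simultaneously, in four stages. Consider a gate with input $z^*$, wire values $\tau_k=\lambda_k(z^*)$, and profiles $L$ in $P$ and $L'$ in $Q$. Put $s=\kappa(z^*)$, so that $|s|\le S$.

\emph{Stage 1: shift along the zigzag.} Let $\theta$ be the increasing homeomorphism of $[-M,M]$ that equals $v+s$ for $|v|\le M-2S$ and is linear on the two remaining intervals. At time $t$, draw $L$ using $(1-t)\Psi+t\,\Psi\circ\theta$ in place of $\Psi$. The second coordinate of this map is strictly increasing, so the arc stays simple. The teeth do not move.

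For $|v|\le M-2S$ we have $|\psi(v+s)-\psi(v)|\le1$, because $s\in6H\Z$ and $|s|\le S$. For all other $v$, both $v$ and $\theta(v)$ are in an end zone, where $\psi=0$. Also $|\theta(v)-v|\le S$. So the speed is at most $\sqrt2$, and the new profile is $\theta\circ L$.

\emph{Stage 2: adjust the fillers.} On each filler cell, interpolate the profile linearly from $\theta\circ[\hat X]$ to $[\hat X+s]$. These functions agree where $|\hat X|\le M-2S$, and elsewhere their values lie in the same end zone. So points move vertically, with speed at most $3$. Call the new profile $L_2$.

\emph{Stage 3: shift sideways.} We compare $L_2$ with $L'$ on wire $k$, writing $\tau=\tau_k$. The marker of $z$ on strand $l$ has moved to the position of the marker of $z+z^*$, which belongs to strand $l+\tau$ of $L'$. If we count a missing marker as having size zero, this is a bijection between the markers of the two strands that changes sizes by at most $1$. So the two strands have Fr\'echet distance at most $1$.

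By Lemma~\ref{lem:filler}, the fillers of $L_2$ and $L'$ have distance zero. If $\tau=\pm1$, then at one end of the wire a filler of $L_2$ has to be matched to two fillers of $L'$ and the unmarked strand between them. At the other end the roles are reversed. Two fillers with an unmarked strand between them have distance zero from $XX$, so these pieces have distance at most $2$.

Hence there is an increasing PL homeomorphism $\beta$ of $[k-1,k]$ with $|L_2(u)-L'(\beta(u))|\le3$ that translates the two constant cells of index $l$ to those of index $l+\tau$, whenever both indices exist. Move the point with parameter $u$ horizontally by $t(\beta(u)-u)$, and translate each tooth with its base. This is a reparameterization of the profile, so the part in the band stays simple. Linked wires have the same value, so all teeth in one tube move by the same vector. The speed is at most $1$.

\emph{Stage 4: adjust heights.} Interpolate the profile linearly to $L'$. As $\Psi$ is $\sqrt2$-Lipschitz, this has speed at most $3\sqrt2$. At the same time, change the height of each tooth from $T-|l|$ to $T-|l+\tau|$ within its strip, with speed less than $2$.

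All stages are semialgebraic families of simple polygonal curves, and the total speed is at most $\sqrt2+3+1+3\sqrt2<10$.
\end{proof}

For an arbitrary circuit we can perform the same stages with $z^*=0$ in every gate, if we ignore collisions between teeth. So $P$ and $Q$ always have Fr\'echet distance at most $10$.

\subsection{From a matching to a run}

\begin{lemma}\label{lem:sound}
If some matching $\phi\colon P\to Q$ has $\omega(\phi)<K$, then some run has all values in $[-K,K]$.
\end{lemma}
\begin{proof}
For a gate, let $G$ be the subarc of $P$ that runs through it from $a=(-2H,-5H)$ to $b=(6H,-5H)$. The only points of $Q$ within distance $K$ of $a$ and $b$ are on the horizontal segments that enter and leave the gate. Moreover, $\phi(G)$ stays within distance $K$ of $G$. So $\phi(G)$ is the subarc through the same gate of $Q$, traversed in the same direction.

\emph{The value of a wire.} The \emph{high part} of a tooth is its part at distance more than $K$ from the band of its gate. For $l\in\{0,1\}$, the image of the high part of tooth $l$ is connected and misses the band, so it lies in one tooth of $Q$. That tooth belongs to the same wire, since the other tubes of the gate are far from the tip. Let $\tau$ and $\tau^+$ be its index for $l=0$ and $l=1$, respectively. Comparing heights gives $T-|\tau|\ge T-K$, so $|\tau|\le K$. We take $\tau$ as the value of the wire.

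We also have $\tau^+\le\tau+1$. Otherwise the tip of tooth $\tau+1$ of $Q$ has a preimage on the arc between the tips of teeth $0$ and $1$. This preimage is at distance at least $T-2K-1>K$ from the band. So it lies in the high part of tooth $0$ or $1$, which is impossible.

\emph{Linked wires agree.} Let an output wire with indices $\tau,\tau^+$ be linked to an input wire with value $\tau'$. Fix $l\in\{0,1\}$. Let $p_t$ run along output tooth $l$ and $q_t$ along input tooth $0$, each from a point at distance $2K$ from its own band to its tip. Different teeth lie in disjoint strips, so neither $w_t=q_t-p_t$ nor $w'_t=\phi(q_t)-\phi(p_t)$ is ever parallel to $e$. The vertical component of $w_0$ is $T+1-4K>2K$, and that of $w_1$ is at most $2-T<-2K$.

Apply Lemma~\ref{lem:side} to the ray in direction $-e$ and the lower half-plane. It shows that $\phi$ preserves the left-to-right order of the two teeth. Input tooth $0$ lies between output teeth $0$ and $1$. Hence $\tau\le\tau'<\tau^+\le\tau+1$, and so $\tau'=\tau$.

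\emph{Each wire selects a marker.} Fix a gate, and let $\tau_k$ be the value of wire $k$. Let $C_k$ be the part of strand $0$ of this wire in $P$ with $|v|\le2H$. It contains only the marker of $z=0$, so $v$ runs monotonically between the successive values $2H,H,2H,-2H$.

For an output wire, the arc from the tip of tooth $0$ to the end of $C_k$ stays above $y=-1$. Its image starts on tooth $\tau_k$ and stays above $y=-K-1$, so it does not reach the end of strand $\tau_k$. Since $|y|\le K+1$ on $\phi(C_k)$, it follows that $\phi(C_k)$ lies in strand $\tau_k$. The argument for an input wire is symmetric.

For a point of $C_k$ with profile value $v$, let $v'$ be the profile value of its image. Then $|v'|\le(K+1)S\le HS$, so $\psi(v')=\dist(v',6H\Z)$. The two points belong to the same wire, so comparing their $x$-coordinates gives
\[
\bigl|\psi(v')-|v|\bigr|\le K+1.
\]
In particular $\psi(v')<3H$. So there is one number $c_k\in6H\Z$ with $\psi(v')=|v'-c_k|<3H$ on all of $C_k$. While $v$ runs through $2H,H,2H$, the quantity $|v'-c_k|$ stays positive, and it first falls and then rises, because $H>2K+2$. Hence $v'$ is not monotone there, and strand $\tau_k$ of $Q$ has a marker within distance $3H$ of $c_k$. That is, there is a $z_k$ with
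\[
\|z_k\|<H,\qquad\kappa(z_k)=c_k,\qquad\lambda_k(z_k)=\tau_k.
\]

\emph{All four wires select the same marker.} Along $G$, points of equal height appear from left to right. This holds in the band by the way profiles are drawn, and outside the band by the order of the teeth. The same is true along $\phi(G)$.

Let $k>1$. Let $q\in C_k$ be the point with $v=0$, and let $p$ be an endpoint of $C_1$, so that $v=\pm2H$ at $p$. Move $p_t$ forward from $a$ to $p$, and $q_t$ backward from $b$ to $q$. Then $p_t$ always precedes $q_t$, so $w_t$ and $w'_t$ avoid the negative $x$-axis. We have $w_0=(8H,0)$, and the $x$-coordinate of $w_1$ is at most $4-2H<-2K$.

Apply Lemma~\ref{lem:side} to the negative $x$-axis and the left half-plane. It shows that $\phi$ preserves the vertical order of $p$ and $q$. Doing this for both endpoints of $C_1$, we see that the height of $\phi(q)$ lies between the heights of two points of $\phi(C_1)$. So the profile value of $\phi(q)$ is at distance less than $3H$ from both $c_1$ and $c_k$. Therefore $c_k=c_1$, and $z_k=z_1$ by the injectivity of $\kappa$.

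Thus $\tau_k=\lambda_k(z_1)$ for all $k$, and the values form a run.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:hard}
Fix $c<1/3$. Given two simple polygonal arcs, or two simple closed polygonal curves, with $n$ vertices and Fr\'echet distance at most $10$, it is NP-hard to distinguish the following cases.
\begin{enumerate}
\item Some polygonal morph has speed at most $10$.
\item Every morph has radius more than $10(\log n)^c$, and every polygonal morph has Hausdorff rate more than $10(\log n)^c$.
\end{enumerate}
In particular, $\diso$ and $\drate$ are NP-hard to approximate within a factor $(\log n)^c$.
\end{theorem}
\begin{proof}
Choose $\gamma>0$ with $c<\gamma<1/3$, and take a circuit from Lemma~\ref{lem:circuit}. Since $M=O(K^3)$, a filler is constructed in $2^{O(M\log^2M)}=N^{o(1)}$ time. Each edge of a profile is drawn with $O(M)$ segments. So $P$ and $Q$ have rational coordinates and $n=N^{O(1)}$ vertices, and they can be built in polynomial time.

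If some run has all values in $\{-1,0,1\}$, then Lemma~\ref{lem:complete} gives Case~1. If no run has all values in $[-K,K]$, then by Lemma~\ref{lem:sound} every matching has twist at least $K$. By Lemmas~\ref{lem:lower} and~\ref{lem:rate}, every morph then has radius at least $K/3$, and every polygonal morph has Hausdorff rate at least $K/6$. For large $N$ we have $K/6>10(\log n)^c$, which gives Case~2.
\end{proof}

\section{Discussion and future research}

The best Hausdorff rate of a morph through arbitrary sets is the Hausdorff distance, and the best movement of a curve that may cross itself is the Fr\'echet distance. We have shown that requiring simple intermediate curves makes both problems hard to approximate. Up to a constant factor, they become the problem of finding a matching of small twist.

Our fillers have size exponential in a power of the gap, which is why the hardness factor is only polylogarithmic. Is there a polylogarithmic approximation algorithm, or does a different construction give a polynomial gap?

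For a given matching, we approximate the optimal movement and prove that a morph achieving our bound exists. We have not bounded the combinatorial complexity of that morph. Can a constant factor be achieved with polynomially many linear steps, and is it NP-hard to find the exact optimum?

Finally, our Hausdorff rate compares curves, also when they bound polygons. If one compares the enclosed regions instead, then a thin crack can grow into a region at almost no cost, and Lemma~\ref{lem:rate} no longer applies. We do not know the complexity of that variant.

\end{document}
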